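\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[Th]{Definition}
\newtheorem{remark}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The coupling function in hedgehog domains by summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Russkikh's theorem that the dimer coupling function on hedgehog approximations of a simply connected domain converges to the solution of a Riemann-type boundary value problem. The domain is arbitrary, and the approximation is only in the sense of Carath\'eodory. The proof consists in summing one local identity by parts twice. The first summation bounds the coupling function in $L^4$ up to the boundary, and the second gives the boundary condition of the limit. No regularity theory of s-holomorphic functions and no estimate of discrete harmonic measure is needed.
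\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A domino is a pair of adjacent squares of a checkerboard, and the dimer model on a finite union of squares is the uniform measure on its domino tilings. By Kasteleyn's theorem~\cite{Kas}, the tilings are counted by the determinant of a weighted adjacency matrix $K$. The inverse matrix $C(u,v)$, indexed by a black square $u$ and a white square $v$, is the \emph{coupling function}. Its minors give the probabilities of local patterns, and it is discrete holomorphic in $u$ with a pole at $v$. Its scaling limit is therefore governed by its boundary conditions, and these depend on the microscopic shape of the boundary.

For Temperleyan domains the real part of the coupling function has Dirichlet boundary values. This is the basis of Kenyon's proof that the height fluctuations converge to the Gaussian Free Field~\cite{Ken00,Ken01}. Russkikh~\cite{Rus} introduced \emph{hedgehog domains} (Fig.~\ref{fig}) and discovered that on them the coupling function obeys the boundary conditions of the Ising fermions instead. The main theorem of~\cite{Rus} is the following. Here $\lambda=e^{i\pi/4}$, and the classes $B_0,B_1$ of black squares and $W_0,W_1$ of white squares are defined in Section~\ref{sec:not}.

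\begin{Th}[{\cite[Theorems 1.1 and 4.5]{Rus}}]\label{main}
Let $\om\ne\C$ be a simply connected domain, let $v\in\om$, and let $\phi\colon\om\to\D$ be the conformal map onto the unit disk with $\phi(v)=0$, $\phi'(v)>0$. Suppose that hedgehog domains $\om^\delta$ of mesh size $\delta\to0$ converge to $\om$ in the sense of Carath\'eodory, and that squares $v^\delta\in W_0$ tend to $v$. Then, uniformly on compact subsets of $\om\smallsetminus\{v\}$,
\[
\frac1\delta C_{\om^\delta}(u,v^\delta)=o(1)+
\begin{cases}\re f(u),&u\in B_0,\\ i\im f(u),&u\in B_1,\end{cases}
\qquad\text{where}\quad
f(z)=\frac1\pi\Bigl(\frac{\lambda}{\phi(z)}+\bar\lambda\Bigr)\phi'(z)^{\frac12}\phi'(v)^{\frac12}.
\]
\end{Th}

If $\partial\om$ is smooth, its outer normal is $n=\phi|\phi'|/\phi'$, so $f$ satisfies the Riemann-type condition $\im[f\sqrt n\,]=0$. In general the formula for $f$ is what this condition means. We prove a slightly more complete statement, Theorem~\ref{conv}, which also treats $v^\delta\in W_1$ and the regular part at the pole. The applications to height functions in~\cite{Rus} use in addition a version of the theorem at straight parts of the boundary, and we do not revisit them.

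The proof in~\cite{Rus} follows the scheme developed for the Ising model in~\cite{Smi,CS12,HS,CHI15} and later streamlined in~\cite{CHI21}. It studies Smirnov's primitive $H=\re\int F^2dz$ of the square of the s-holomorphic version $F$ of the coupling function. After $F$ and the Laplacian have been modified at the boundary, $H$ is compared with discrete harmonic functions. Three further inputs are then required: a regularity theorem that bounds $F$ in terms of $H$~\cite[Theorem 3.12]{CS12}, a harmonic measure estimate that preserves the boundary values of $H$ in the limit, and a separate argument that preserves the sign of its normal derivative~\cite[Remark 6.3]{CS12}.

We use neither the modifications nor these three inputs. The Laplacians of $H$ on its two sublattices are, with opposite signs, sums of \emph{the same} squares, one for each edge (Lemma~\ref{identity}). Since $H$ is larger at one end of each edge than at the other, the sum $\sum H\Delta H$ over both sublattices has a sign. This bounds the Dirichlet energy of $H$, which is the integral of $|F|^4$, all the way to the boundary. The bound gives compactness. Being conformally invariant, it also allows us to test the same identity against functions pulled back from the disk, and this gives the whole Riemann condition at once, however rough the boundary is.

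Several ingredients are borrowed. The primitive $H$ and the signs of its Laplacians are due to Smirnov~\cite{Smi}, and Lemma~\ref{identity} is a form of his computation. Lemma~\ref{coupling} is Russkikh's observation. The final normalization argument is a shortened version of the one in~\cite{CHI15,Rus}. The relation $|\nabla H|^2\approx|F|^4$ was exploited by Park~\cite{Park} for the massive Ising model. What we have not found in the literature is the global estimate of Proposition~\ref{L4} and its use in Proposition~\ref{limit}.

\medskip
\noindent{\bf Organization of the paper.} Section~\ref{sec:not} fixes the notation and states the three classical facts that we quote. Section~\ref{sec:bvp} describes the discrete boundary value problem and its continuous counterpart. Theorem~\ref{main} is proved in Section~\ref{sec:coupling}.

\section{Notation}\label{sec:not}

Put $\eps=\sqrt2\,\delta$ and $\Lambda=\eps\Z^2$. A vertex $\eps(j+ik)$ is \emph{even} or \emph{odd} according to the parity of $j+k$. Each edge $a$ has an even end $a^\circ$ and an odd end $a^\bullet$. It is the diagonal of a square of side $\delta$, and these squares form our checkerboard. We identify a square with its edge, and edges and faces of $\Lambda$ with their centers. Horizontal edges are black and vertical edges are white. The class of $a$ and a direction $\tau(a)$ are given by the table
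\[
\begin{array}{c|cccc}
a^\circ-a^\bullet&\eps&i\eps&-\eps&-i\eps\\ \hline
\text{class}&B_0&W_1&B_1&W_0\\
\tau(a)&1&\bar\lambda&i&\lambda
\end{array}
\qquad\text{so that}\qquad a^\circ-a^\bullet=\eps\,\overline{\tau(a)}^{\,2}.
\]
Up to a translation these are the conventions of~\cite{Rus}, where the even vertices, odd vertices and faces of $\Lambda$ are denoted by $\mathcal V_\circ$, $\mathcal V_\bullet$ and $\mathcal V_\diamond$. We write $\Proj_a x=\tau(a)\re[\overline{\tau(a)}\,x]$ for the orthogonal projection of $x\in\C$ onto $\tau(a)\R$.

The Kasteleyn operator of a domain takes a function $F$ on black squares to the function
\[
KF(w)=F(w+\delta\lambda)-F(w-\delta\lambda)-iF(w+\delta\bar\lambda)+iF(w-\delta\bar\lambda)
\]
on white squares. A term is omitted if the boundary separates its square from $w$. Call $F$ \emph{admissible} if it is real on $B_0$ and imaginary on $B_1$. For such $F$, inspection of the two classes of white squares gives
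\begin{equation}\label{K}
KF(w)=\sqrt2\,\bar\lambda\,\Proj_w(F_{\rm right}-F_{\rm left}),
\end{equation}
where $F_{\rm right}$ and $F_{\rm left}$ are the sums of $F$ over the neighbors of $w$ on its right and on its left. For a face $z$ we let $F(z)$ be the sum of the values on its two horizontal sides. These values are then $\re F(z)$ and $i\im F(z)$.

We quote three classical facts.

\begin{enumerate}
\item[(A)] \emph{The kernel theorem}~\cite[Theorem 1.8]{Pom}. Simply connected domains $U^\delta$ converge to $\om$ in the sense of Carath\'eodory if each compact subset of $\om$ lies in $U^\delta$ for small $\delta$ and each point of $\partial\om$ is a limit of points of $\partial U^\delta$. In that case the conformal maps $\phi_\delta\colon U^\delta\to\D$ with $\phi_\delta(v)=0$, $\phi_\delta'(v)>0$ satisfy $\phi_\delta\to\phi$ and $\phi_\delta^{-1}\to\phi^{-1}$ locally uniformly.

\item[(B)] \emph{Compactness}~\cite{CFL}; see also~\cite{CS11}. Let $G^\delta$ be admissible, with $KG^\delta=0$ on each compact subset of $\om$ for small $\delta$. There $G^\delta$ is discrete harmonic on each of the square lattices $B_0$ and $B_1$, and so obeys the maximum principle. If $\eps^2\sum_{z\in Q}|G^\delta(z)|^2$ is bounded for each compact $Q\subset\om$, then along a subsequence the values on faces converge locally uniformly to a holomorphic function.

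\item[(C)] \emph{The full-plane coupling function}~\cite{Ken00}. The potential kernel $\mathfrak a$ of the simple random walk on $\Z^2$ satisfies $\mathfrak a(x)=\frac2\pi\log|x|+\mathrm{const}+O(|x|^{-2})$, see~\cite[Theorem 4.4.4]{LL}. For a black square $u$ and a white square $w$ put $x=(u-w)/(\delta\lambda)$. Let $\nu=1$ if $\re x$ is odd and $\nu=i$ otherwise. Then
\[
C_{\C}(u,w)=\frac1{4\nu}\Bigl[\mathfrak a\Bigl(\frac{x+\nu}2\Bigr)-\mathfrak a\Bigl(\frac{x-\nu}2\Bigr)\Bigr]
\]
solves $KC_\C(\cdot,w)=\mathbf 1_w$ on the whole plane. Up to $O(|x|^{-2})$ it equals $\re\frac1{\pi x}$ if $\nu=1$, and $i\im\frac1{\pi x}$ if $\nu=i$.
\end{enumerate}

We write $X\lesssim Y$ if $X\le\mathrm{const}\cdot Y$ for all small $\delta$, with a constant independent of $\delta$.

\section{The Riemann problem for s-holomorphic functions}\label{sec:bvp}

\subsection{Hedgehog domains and their cores}
Call the faces of $2\eps\Z^2$ \emph{cells}. Let $P$ be a bounded simply connected domain which is the interior of a union of closed cells. Each side of a cell on $\partial P$ has an odd midpoint $p$ and an outer unit normal $n_p$. Attach to this side the right triangle with apex $p+\eps n_p$. The result is a \emph{hedgehog domain}, and we call $P$ its \emph{core}. The legs of the triangles belong to the boundary, so two triangles that touch are separated by a slit.

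The squares of the hedgehog domain are the edges of $\Lambda$ in $\overline P$ and the \emph{spikes} $[p,p+\eps n_p]$. Two squares are neighbors if they are consecutive sides of a face in $P$, or if one is the spike at $p$ and the other is one of the two edges of $\partial P$ at $p$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.8]
\fill[gray!15] (0,0) rectangle (4,2);
\draw[gray] (0,0) grid (4,2);
\draw[thick,dashed] (0,0) rectangle (4,2);
\draw[very thick] (0,0)--(-1,1)--(0,2)--(1,3)--(2,2)--(3,3)--(4,2)--(5,1)--(4,0)--(3,-1)--(2,0)--(1,-1)--cycle;
\draw[gray] (1,2)--(1,3) (3,2)--(3,3) (1,0)--(1,-1) (3,0)--(3,-1) (0,1)--(-1,1) (4,1)--(5,1);
\foreach \x/\y in {0/0,2/0,4/0,0/2,2/2,4/2,1/1,3/1,1/3,3/3,1/-1,3/-1,-1/1,5/1}
 {\draw[fill=white] (\x,\y) circle (2.5pt);}
\foreach \x/\y in {1/0,3/0,1/2,3/2,0/1,2/1,4/1}
 {\fill (\x,\y) circle (2.5pt);}
\node at (1.22,1.74) {\small $p$};
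\node at (0.7,2.27) {\small $\xi_p$};
\node at (1.3,2.27) {\small $\xi_p$};
\end{tikzpicture}
\end{center}
\caption{A hedgehog domain (thick line) whose core (shaded) has two cells. Even vertices are hollow and odd vertices are solid. The thin and dashed edges stand for the squares of the domain.}\label{fig}
\end{figure}

\subsection{The discrete boundary value problem}
Fix an edge $v^\delta$ whose ends lie in $P$. Consider a complex function $F$ on the faces in $P$, together with a number $\xi_p$ for each odd vertex $p\in\partial P$. We regard $\xi_p$ as the value of $F$ on the outer side of both edges of $\partial P$ at $p$, and put $\xi_p=0$ for odd $p\in P$. For an edge $a\subset\overline P$ let $\nabla_aF$ be the difference of the values on its two sides, taken in either order.

\begin{definition}\label{RP}
We say that $F$ \emph{solves the Riemann problem with source $v^\delta$} if
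\begin{enumerate}
\item[(i)] $\Proj_a\nabla_aF=0$ for every edge $a\subset\overline P$ other than $v^\delta$;
\item[(ii)] $\xi_p^2\,n_p\ge0$ for every odd vertex $p\in\partial P$.
\end{enumerate}
\end{definition}

Condition (i) is s-holomorphicity, and (ii) says that $\im[\xi_p\sqrt{n_p}\,]=0$. Let $F$ be such a solution. Call a vertex of $\overline P$ \emph{regular} unless it is an end of $v^\delta$ or an even vertex of $\partial P$. For a vertex $p$ of a face $z$, let $p^z$ be the opposite vertex, and put
\[
S(p)=\sum_{z\subset P,\ z\ni p}F(z)^2\,(p^z-p).
\]

\begin{lemma}\label{identity}
At a regular vertex $p$, with sums over the edges of $\overline P$ at $p$,
\[
S(p)=\frac\eps2\sum_{a\ni p}|\nabla_aF|^2\quad\text{if $p$ is even},\qquad
S(p)=-\frac\eps2\sum_{a\ni p}|\nabla_aF|^2-2\eps|\xi_p|^2\quad\text{if $p$ is odd}.
\]
\end{lemma}

\begin{proof}
For $k\in\Z/4\Z$ let $e_k=\eps i^k$, and let $F_k$ be the value on the face spanned at $p$ by $e_{k-1}$ and $e_k$. If $p\in\partial P$, both outer faces get the value $\xi_p$. Put $d_k=F_{k+1}-F_k$ and $s_k=F_{k+1}+F_k$. Let $\sigma=1$ if $p$ is even and $\sigma=-1$ if $p$ is odd.

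Condition (i) reads $d_ke_k=\sigma\eps\bar d_k$, which also holds across a spike, where $d_k=0$. Since $\sum d_k=0$, we get $\sum d_ke_k=0$. Since $e_{k-1}+e_k=i(e_{k-1}-e_k)$, we get $\sum s_ke_k=i\sum d_ke_k=0$. Next, $s_0+s_2=s_1+s_3$ and $e_{k+2}=-e_k$, so
\[
\sum s_k^2e_k=(s_0+s_2)\sum s_ke_k=0 .
\]
Therefore
\[
\sum F_k^2(e_{k-1}+e_k)=\frac12\sum(s_k^2+d_k^2)e_k=\frac{\sigma\eps}2\sum|d_k|^2 .
\]
The left side is $S(p)$ if $p\in P$. If $p\in\partial P$, the outer faces add $2\eps n_p\xi_p^2=2\eps|\xi_p|^2$ to it.
\end{proof}

\subsection{Smirnov's primitive}

\begin{lemma}\label{primitive}
There is a real function $H$ on the vertices of $\overline P$ which vanishes at the even vertices of $\partial P$ and satisfies
\begin{align}
H(a^\circ)-H(a^\bullet)&=2\eps|\Proj_aF(z)|^2\ge0&&\text{for each side $a\ne v^\delta$ of a face $z\subset P$},\label{Hedge}\\
H(p^z)-H(p)&=\re[F(z)^2(p^z-p)]&&\text{for each face $z\subset P$ not adjacent to $v^\delta$}.\label{Hdiag}
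\end{align}
In particular, $H\le0$ at the odd vertices of $\partial P$.
\end{lemma}

\begin{proof}
By (i), the increment prescribed in~\eqref{Hedge} is the same from both sides of $a$. It equals
\[
\eps|F(z)|^2+\re[F(z)^2(a^\circ-a^\bullet)].
\]
So around a face $z$ not adjacent to $v^\delta$ the increments are those of the function $p\mapsto\re[F(z)^2p]\pm\frac\eps2|F(z)|^2$, with the plus sign at even vertices. They sum to zero and are consistent with~\eqref{Hdiag}.

On the two edges of $\partial P$ at an odd vertex $p$ we have $a^\circ-a^\bullet=\pm i\eps n_p$. By (ii), both increments equal $\eps|\xi_p|^2$, so they cancel as we walk along $\partial P$. Subtracting all the other faces from the boundary walk, we see that the increments also sum to zero around the union of the two faces at $v^\delta$. As $P$ is simply connected, they integrate to a function $H$. (A corner where $\partial P$ touches itself is counted twice at this stage.) By the cancellation above, $H$ takes a single value at all even vertices of the boundary walk, and we choose this value to be zero.
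\end{proof}

\subsection{The continuous problem}
In the disk the Riemann condition for $g$ says that $\zeta g(\zeta)^2\ge0$ when $|\zeta|=1$. A weak form of it already determines $g$.

\begin{lemma}\label{unique}
Let $g$ be holomorphic in $\D\smallsetminus\{0\}$, with $g(\zeta)=\gamma/\zeta+O(1)$ at $0$, where $\gamma\in\C$ may vanish. Suppose that for each trigonometric polynomial $T\ge0$
\begin{equation}\label{weak}
\lim_{r\to1}\int_0^{2\pi}re^{i\theta}g(re^{i\theta})^2\,T(\theta)\,d\theta\in[0,\infty).
\end{equation}
Then $g(\zeta)=\gamma/\zeta+\bar\gamma$.
\end{lemma}

\begin{proof}
Write $\zeta g^2=\sum\alpha_k\zeta^k$, so that $\alpha_{-1}=\gamma^2$ and $\alpha_k=0$ for $k<-1$. The limit in~\eqref{weak} is the finite sum $2\pi\sum\alpha_k\widehat T(-k)$. It is real for every real $T$, since such a $T$ is a difference of nonnegative ones. Hence $\alpha_k=\overline{\alpha_{-k}}$ for all $k$, and
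\[
\zeta g^2=\gamma^2\zeta^{-1}+\alpha_0+\bar\gamma^2\zeta .
\]
By~\eqref{weak} this function is nonnegative on the unit circle, so $\alpha_0\ge2|\gamma|^2$. If the inequality were strict, then by Rouch\'e's theorem $(\zeta g)^2=\gamma^2+\alpha_0\zeta+\bar\gamma^2\zeta^2$ would have exactly one zero in $\D$, counted with multiplicity. This is impossible for a square. Thus $(\zeta g)^2=(\gamma+\bar\gamma\zeta)^2$, and the value at $0$ fixes the sign.
\end{proof}

\section{Convergence of the coupling function}\label{sec:coupling}

From now on $\om$, $v$, $\phi$ and $\om^\delta$ are as in Theorem~\ref{main}, and $v^\delta\to v$ are white squares of either class. Let $P^\delta$ be the core of $\om^\delta$. Since $\om^\delta\smallsetminus P^\delta$ lies within distance $\eps$ of $\partial\om^\delta$, the cores also converge to $\om$ in the sense of Carath\'eodory. Let $\phi_\delta\colon P^\delta\to\D$ be the maps given by (A). We always take $\delta$ small, and put $\om_r=\{z\in\om:|\phi(z)|<r\}$.

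\subsection{The coupling function solves the Riemann problem}
A hedgehog domain is a union of $2\delta\times2\delta$ blocks, so it has a tiling and $K$ is invertible~\cite{Kas}. The coupling function is defined by $KC_{\om^\delta}(\cdot,v^\delta)=\mathbf 1_{v^\delta}$. By~\eqref{K}, $K$ maps admissible functions to functions that are real on $W_0$ and imaginary on $W_1$. These two real spaces have the same dimension, so the map is onto. Hence, with $\eta=1$ if $v^\delta\in W_0$ and $\eta=i$ if $v^\delta\in W_1$, the function
\[
F^\delta=\frac\eta\delta\,C_{\om^\delta}(\cdot,v^\delta)
\]
is admissible.

\begin{lemma}\label{coupling}
For suitable numbers $\xi_p$, the values of $F^\delta$ on the faces in $P^\delta$ solve the Riemann problem with source $v^\delta$.
\end{lemma}

\begin{proof}
For a horizontal edge $a$ inside $P^\delta$, the values on both adjacent faces project to $F^\delta(a)$. For a vertical edge $a\ne v^\delta$ inside $P^\delta$, condition (i) is the equation $KF^\delta(a)=0$, by~\eqref{K}. Now let $p\in\partial P^\delta$ be odd, with boundary edges $b,b'$ and spike $s$. Since $n_p=\overline{\tau(s)}^{\,2}$, condition (ii) means that $\xi_p\in\tau(s)\R$.

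If $s$ is black, put $\xi_p=F^\delta(s)$, so that (ii) holds. The spike is the only neighbor of $b$ and of $b'$ on the outer side. So (i) for these edges again follows from~\eqref{K}.

If $s$ is white, put $\xi_p=F^\delta(b)+F^\delta(b')$. One summand is real and the other is imaginary, so (i) holds for $b$ and $b'$. The only neighbors of $s$ are $b$ and $b'$, and $F^\delta(b)-F^\delta(b')=\pm\bar\xi_p$. By~\eqref{K}, $\xi_p$ is therefore orthogonal to $\overline{\tau(s)}$. As $\tau(s)=\lambda^{\pm1}$, this is (ii).
\end{proof}

\subsection{An $L^4$ estimate up to the boundary}
Let $A=\overline{\om}_{3/4}\smallsetminus\om_{1/4}$. For a function $F$ on the faces in $P^\delta$ put
\[
m(F)=\max_{z\in A}|F(z)|,\qquad E(F)=\eps^2\sum_{z\notin\om_{1/4}}|F(z)|^4 .
\]
The sum includes the faces of $P^\delta$ that lie outside $\om$.

\begin{prop}\label{L4}
If $F$ solves the Riemann problem in $P^\delta$ with source $v^\delta$, then $E(F)\lesssim m(F)^4$. The constant depends only on $\om$ and $v$.
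\end{prop}

\begin{proof}
Write $E=E(F)$ and $m=m(F)$. Let $h$ be the maximum of $|H|$ over the vertices in $A'=\overline\om_{2/3}\smallsetminus\om_{1/3}$.

\smallskip
\noindent\emph{1. We have $E\lesssim m^2h+m^4$.}
Let $\widetilde H$ equal $H$ outside $\om_{1/2}$ and $0$ in $\om_{1/2}$. It vanishes at all vertices that are not regular. We compute $I=\sum_p\widetilde H(p)S(p)$ in two ways. By Lemma~\ref{identity},
\[
I=\frac\eps2\sum_{a}|\nabla_aF|^2\bigl(\widetilde H(a^\circ)-\widetilde H(a^\bullet)\bigr)+2\eps\sum_{\text{odd }p\in\partial P^\delta}|\xi_p|^2\bigl(-H(p)\bigr).
\]
By Lemma~\ref{primitive} all terms are nonnegative, except possibly those of the $O(1/\eps)$ edges that meet $\partial\om_{1/2}$. Each of these is $O(\eps m^2h)$. Thus $-I\lesssim m^2h$.

On the other hand, $S(p)$ is real at regular vertices. So~\eqref{Hdiag} gives $S(p)=\sum_{z\ni p}(H(p^z)-H(p))$ wherever $\widetilde H(p)\ne0$. Summing over the diagonals $pq$ of the faces in $P^\delta$, we obtain
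\[
-I=\sum_{pq}\bigl(H(q)-H(p)\bigr)\bigl(\widetilde H(q)-\widetilde H(p)\bigr).
\]
The two diagonals of a face are orthogonal and have length $\sqrt2\,\eps$. By~\eqref{Hdiag}, a face $z$ with no vertex in $\om_{1/2}$ therefore contributes exactly $2\eps^2|F(z)|^4$. A face with all its vertices in $\om_{1/2}$ contributes nothing, and each of the $O(1/\eps)$ other faces contributes $O(\eps m^2h)$. So the faces with no vertex in $\om_{1/2}$ contribute $O(m^2h)$ to $E$. The remaining faces counted in $E$ lie in $A$ and contribute $O(m^4)$.

\smallskip
\noindent\emph{2. We have $h\lesssim\sqrt E+m^2$.}
Cut each cell by its diagonals into four triangles. Their vertices are even. Let $\widehat H$ be affine on each triangle and equal to $H$ at the even vertices. It is continuous on $\overline{P^\delta}$ and zero on $\partial P^\delta$. The legs of a triangle are diagonals of two faces $z,z'$. Away from $v^\delta$, \eqref{Hdiag} gives $|\nabla\widehat H|^2\le|F(z)|^4+|F(z')|^4$ on that triangle.

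By (A), the set $\{|\phi_\delta|>\frac12\}$ avoids $\om_{1/3}$, so the Dirichlet integral of $\widehat H$ over it is at most $2E$. By conformal invariance, the same bound holds for $U=\widehat H\circ\phi_\delta^{-1}$ over $\{\frac12<|\zeta|<1\}$. Since $U$ tends to zero at the unit circle, the Cauchy--Schwarz inequality along radii gives
\[
\int_0^{2\pi}U(\tfrac12e^{i\theta})^2\,d\theta\le\log2\int_0^{2\pi}\!\!\int_{1/2}^1|\nabla U(re^{i\theta})|^2\,r\,dr\,d\theta\le2E .
\]
Hence $|\widehat H|\le\sqrt E$ at some point of the curve $\{|\phi_\delta|=\frac12\}$. By (A), the vertices of a triangle containing this point lie in $A'$. Any two vertices in $A'$ are joined by a path of $O(1/\eps)$ edges whose adjacent faces lie in $A$. Along each such edge $H$ changes by at most $2\eps m^2$, and the claim follows.

\smallskip
Together the two steps give $E\lesssim m^2\sqrt E+m^4$, and so $E\lesssim m^4$.
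\end{proof}

\subsection{The boundary condition of a limit}
For $c\in\C$ put
\[
f_c(z)=\Bigl(\frac{c}{\phi(z)}+\bar c\Bigr)\phi'(z)^{\frac12}\phi'(v)^{\frac12},
\]
with the branch of the square root that is positive at $v$.

\begin{prop}\label{limit}
Along a sequence $\delta\to0$, let $F=F_\delta$ solve the Riemann problem in $P^\delta$ with source $v^\delta$, and let $E(F)$ be bounded. Suppose that $F$ converges locally uniformly in $\om\smallsetminus\{v\}$ to a holomorphic function $f$ with $f(z)=c/(z-v)+O(1)$ at $v$. Then $f=f_c$.
\end{prop}

\begin{proof}
Define $g$ by $f=(g\circ\phi)\cdot(\phi')^{1/2}$. Its residue at $0$ is $\gamma=c\,\phi'(v)^{1/2}$, so by Lemma~\ref{unique} it suffices to check~\eqref{weak}.

Given $T\ge0$, put $\chi(te^{i\theta})=\rho(t)T(\theta)$, where $\rho\ge0$ is smooth, vanishes on $[0,\frac14]$ and equals $1$ on $[\frac12,1]$. For an odd vertex $p$, the faces of $P^\delta$ at $p$ form a rectangle $R_p$ with sides $2\eps$ and either $\eps$ or $2\eps$. Let $X(p)$ be the mean of $\chi\circ\phi_\delta$ over $R_p$. Then $X\ge0$, and $X$ vanishes at the odd end of $v^\delta$. By Lemma~\ref{identity},
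\begin{equation}\label{test}
0\le-\sum_{p\text{ odd}}X(p)S(p)=\sum_{z\subset P^\delta}F(z)^2\,(q-p)\bigl(X(q)-X(p)\bigr),
\end{equation}
where $p$ and $q$ on the right are the two odd vertices of $z$. Fix $r\in(\frac12,1)$ and split the last sum at $\partial\om_r$.

\smallskip
\noindent\emph{1. Faces outside $\om_r$.}
The rectangles $R_p$ and $R_q$ share the face $z$. Comparing both means with the mean over $z$, we get from the Poincar\'e inequality
\[
|X(q)-X(p)|^2\lesssim\int_{R_p\cup R_q}|\nabla(\chi\circ\phi_\delta)|^2 .
\]
The rectangles have bounded overlap, and by (A) they lie in $\{|\phi_\delta|>r^2\}$ for small $\delta$. By conformal invariance,
\[
\sum_{z\notin\om_r}|X(q)-X(p)|^2\lesssim\int_{r^2<|\zeta|<1}|\nabla\chi|^2\lesssim1-r .
\]
By the Cauchy--Schwarz inequality and the bound on $E(F)$, these faces contribute $O(\sqrt{1-r})$ to~\eqref{test}. The constant does not depend on $r$.

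\smallskip
\noindent\emph{2. Faces in $\om_r$.}
Near $\overline\om_r$ the functions $\chi\circ\phi_\delta$ converge with all derivatives to $\chi\circ\phi$, and they vanish on a fixed neighborhood of $v$. Hence, uniformly in $z\in\om_r$,
\[
(q-p)\bigl(X(q)-X(p)\bigr)=2\eps^2\,\bar\partial(\chi\circ\phi)(z)+(q-p)^2\,\partial(\chi\circ\phi)(z)+o(\eps^2).
\]
Within a cell, $(q-p)^2$ takes each of the values $\pm2i\eps^2$ twice, so the second terms cancel in the limit. By a change of variables and Stokes' formula, the contribution of these faces tends to
\[
2\int_{\om_r}f^2\,\bar\partial(\chi\circ\phi)\,dA=2\int_{|\zeta|<r}g^2\,\bar\partial\chi\,dA=\int_0^{2\pi}re^{i\theta}g(re^{i\theta})^2\,T(\theta)\,d\theta .
\]

By~\eqref{test}, the last integral lies within $O(\sqrt{1-r})$ of $[0,\infty)$. It is a Laurent polynomial in $r$, and letting $r\to1$ gives~\eqref{weak}.
\end{proof}

\subsection{Proof of the theorem}
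We may assume that all $v^\delta$ belong to the same class. Put $c=\eta\lambda/\pi$ and $F_\C^\delta=\frac\eta\delta C_\C(\cdot,v^\delta)$. By (C), $F^\delta_\C$ is admissible, and its values on faces converge to $c/(z-v)$ locally uniformly away from $v$.

\begin{Th}\label{conv}
The values of $F^\delta$ on faces converge to $f_c$ uniformly on compact subsets of $\om\smallsetminus\{v\}$. Moreover, those of $F^\delta-F^\delta_\C$ converge to $f_c(z)-c/(z-v)$ uniformly on compact subsets of $\om$.
\end{Th}

\begin{proof}
Put $M_\delta=1+m(F^\delta)$ and $G^\delta=(F^\delta-F^\delta_\C)/M_\delta$. Then $KG^\delta=0$ on each compact subset of $\om$, including at $v^\delta$. The functions $G^\delta$ are uniformly bounded on $A$, and hence on $\om_{1/2}$ by the maximum principle. By Lemma~\ref{coupling} and Proposition~\ref{L4}, $E(F^\delta/M_\delta)$ is bounded. So $\eps^2\sum_{z\in Q}|G^\delta(z)|^2$ is bounded for each compact $Q\subset\om$.

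By (B), every sequence $\delta\to0$ has a subsequence along which $G^\delta$ converges locally uniformly to a holomorphic function on $\om$, and $1/M_\delta$ tends to some $\kappa\in[0,1]$. Then $F^\delta/M_\delta$ converges in $\om\smallsetminus\{v\}$ to a function with principal part $\kappa c/(z-v)$. By Proposition~\ref{limit}, this function is $\kappa f_c$.

If $\kappa=0$, then $m(F^\delta)/M_\delta\to0$ by uniform convergence on $A$, whereas $m(F^\delta)/M_\delta=1-1/M_\delta\to1$. So $\kappa>0$, and both assertions hold along the subsequence. The limits do not depend on the subsequence, which completes the proof.
\end{proof}

The value of $F^\delta$ on a black square is $\re F^\delta(z)$ or $i\im F^\delta(z)$ for an adjacent face $z$. So the case $\eta=1$ of Theorem~\ref{conv} is Theorem~\ref{main}.

\begin{remark}
The limit is written in~\cite{Rus} with the factor $\frac1{2\pi}$ in place of $\frac1\pi$. That normalization corresponds to taking the mean, rather than the sum, of the two black values on a face. For the sum, the constant $\frac1\pi$ is dictated by (C).
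\end{remark}

\end{document}
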